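\documentclass{amsart}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pn}{(\varphi,\nabla)}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
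\newcommand{\lser}[1]{(\!(#1)\!)}

\begin{document}

\title{$\ell$-independence via local constancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chiarellotto and Lazda that the cohomology of a smooth and proper variety over an equicharacteristic local field is independent of $\ell$ up to Frobenius semisimplification, the prime $\ell=p$ included. The Weil--Deligne representation cut out by a local system at a $k\lser{t}$-valued point is unchanged by small perturbations of the point, so that truncating Laurent series moves the problem to a curve. There it is solved by sorting the zeros and poles of an $L$-function by weight and passing to one Artin--Schreier cover. The argument applies to every pure compatible system, and no model of the variety over $k\pow{t}$ is needed.
\end{abstract}

\maketitle

\section{Introduction}

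An algebraic variety has one cohomology theory for each prime $\ell$, and the philosophy of motives predicts that all of them carry the same arithmetic information. For smooth and proper varieties over a finite field $k$ of characteristic $p$, the prediction is borne out by the characteristic polynomials of Frobenius. Over the local field $F=k\lser{t}$ one compares instead the Weil--Deligne representations $H^i_\ell(X)$, which come from \'etale cohomology when $\ell\neq p$ and from rigid cohomology over the Robba ring when $\ell=p$. The main $\ell$-independence result of Chiarellotto and Lazda, \cite[Theorem 6.1]{CL18} as corrected in \cite{CL20}, is the following.

\begin{theorem}\label{main}
Let $X$ be a smooth and proper variety over $F=k\lser{t}$. For all integers $i,m$ and all $w$ in the Weil group of $F$, the trace of $w$ on the $m$th graded piece of the monodromy filtration of $H^i_\ell(X)$ is a rational number, and this number is the same for all primes $\ell$, including $\ell=p$.
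\end{theorem}

This is their statement $C_{\ell,w}(X,H^i)$. It has two difficulties: $X$ need not be defined over a global field, and even when it is, one has to pass from the good places to a bad one. Chiarellotto and Lazda meet the first by altering $X$ to a truncated hypercover by semistable schemes, approximating the whole diagram, and comparing log-\'etale and log-crystalline cohomology functorially. They meet the second with Deligne's theorem \cite[Th\'eor\`eme 9.8]{Del73}, which rests on functional equations and highly ramified twists, and which they extend to $\ell=p$ using arithmetic $\mathcal{D}$-modules. For $\ell\neq p$ a weaker result was obtained earlier by Terasoma \cite{Ter98}, and a second proof was given by Lu and Zheng \cite[Theorem 1.4]{LZ19}. The latter is part of a much more general theory, and uses equivariant alterations together with Gabber's theorems on independence and absolute purity. Both \cite{CL20} and \cite{LZ19} also appeal to the weight--monodromy theorem over $F$ \cite{Ito05,LP16}.

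The aim of this article is to prove Theorem \ref{main} without these tools. As in \cite{LZ19}, we regard $X$ as the fibre of a family over a smooth $k$-variety $U$ at a point $x\in U(F)$. From then on we work only with the local systems on $U$ given by the cohomology of the family. There are two steps.
\begin{enumerate}
\item For each $\ell$, the Weil--Deligne representation at $x$ is locally constant in $x$. Truncating the co-ordinates of $x$ therefore reduces us to a boundary point of a curve.
\item On a curve, the part of low weight in the $L$-function determines the sum of the Frobenius traces on the inertia invariants at all rational boundary points. A cover $Y^q-Y=g$ removes the unwanted points from this sum.
\end{enumerate}
The weight--monodromy theorem over $F$ comes out of the proof.

For $\ell\neq p$, local constancy is due to Kisin \cite{Kis99}; we include a short proof of the case we need. For $\ell=p$ we know of no reference, and we derive it from Dwork's trick of enlarging a domain of convergence by means of Frobenius. Reducing to a curve by approximation, and using weights to extract local terms from an $L$-function, are ideas already found in \cite{Ter98}, and the use of an auxiliary cover is modelled on Deligne's twisting argument.

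Apart from the foundations of the cohomology theories, we quote the Weil conjectures, the theory of weights on curves over finite fields, and the overconvergence of the crystalline cohomology of a smooth and proper family. These are substantial theorems. The last of them is the $p$-adic counterpart of the lisseness of $R^if_*\Q_\ell$, and we need it over a base of any dimension, whereas \cite{CL18} needs it only over a curve. None of them compares different primes over a local field. We use no result of \cite{CL18,CL20}, and we do not discuss the separate results of \cite{CL18} on fundamental groups.

The quoted material is set out in \S\ref{prelim} and \S\ref{systems}. In \S\ref{local} we deduce Theorem \ref{main} from two propositions, corresponding to the two steps above, and these are proved in \S\ref{constancy} and \S\ref{curves}.

\subsection*{Notations and conventions}

The field $k$ has $q$ elements, $W=W(k)$ and $K=W[1/p]$, with $|p|=1/p$. Frobenius elements are geometric, and Frobenius structures are taken with respect to the $q$-power map, hence are $K$-linear. We write $I_F\subset W_F\subset G_F$ for the inertia, Weil and absolute Galois groups of $F$, and $v:W_F\to\Z$ for the homomorphism sending Frobenius elements to $1$. The bounded Robba ring, its $p$-adic completion and the Robba ring over $K$ are $\cE^\dagger$, $\cE$ and $\cR$. A Weil number of weight $j$ is an algebraic number whose complex conjugates all have absolute value $q^{j/2}$, with $q$ replaced by $q^n$ when we speak of a Frobenius element of degree $n$.

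\section{Preliminaries on Weil--Deligne representations and isocrystals}\label{prelim}

A Weil--Deligne representation $D$ is a finite dimensional representation of $W_F$ in characteristic zero, trivial on an open subgroup of $I_F$, together with a nilpotent operator $N$ such that $wNw^{-1}=q^{-v(w)}N$. Let $\Gr_mD$ denote the graded pieces of its monodromy filtration, and put $P_jD=\Gr_{-j}(\ker N)$ for the induced filtration on $\ker N$. By \cite[\S1.6]{Del80}, the $P_jD$ vanish for $j<0$, and
\begin{equation}\label{prim}
\Gr_mD\cong\bigoplus_{j\geq|m|,\ j\equiv m\ (2)}P_jD\left(-\tfrac{j+m}{2}\right),
\end{equation}
where the twist $(-r)$ multiplies the action of $w$ by $q^{rv(w)}$. We call $D$ \emph{quasi-pure of weight $i$} if the eigenvalues of a Frobenius element on $\Gr_mD$ are Weil numbers of weight $i+m$ for every $m$. The same then holds for every $w$ with $v(w)>0$, because inertia acts through a finite group. We set
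\[ D^0=(\ker N)^{I_F}. \]

Grothendieck's monodromy theorem attaches a Weil--Deligne representation to an $\ell$-adic representation of $G_F$ when $\ell\neq p$. The $p$-adic monodromy theorem attaches one, with coefficients in the maximal unramified extension of $K$, to a $\pn$-module over $\cR$ \cite[\S3]{Mar08}. Both constructions commute with finite separable extensions of $F$. In the first case $D^0$ is the space of inertia invariants of the Galois representation. In the second it is the space of horizontal sections, with scalars extended and with Frobenius acting as $\varphi$. The representation $H^i_p(X)$ is the one attached to $H^i_\rig(X/\cE^\dagger)\otimes\cR$, as defined in \cite{LP16}.

We next recall how overconvergent $F$-isocrystals are pulled back. Suppose that $U=\Spec A$ has \'etale co-ordinates $z=(z_1,\ldots,z_d)$. Lift $A$ and $z$ to a weakly complete smooth $W$-algebra $A^\dagger$, and choose a Frobenius lift $\sigma$ on it. An overconvergent $F$-isocrystal on $U$ is then a finite projective $A^\dagger[1/p]$-module $M$ with an integrable connection and a horizontal Frobenius structure $\varphi$; see \cite[\S2.5]{Ber96}.

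For variables $u=(u_1,\ldots,u_e)$, let $\Lambda_e$ be the ring of series
\[ f=\sum_{m\in\Z,\ \alpha\in\N^e}f_{m,\alpha}t^mu^\alpha,\qquad f_{m,\alpha}\in W, \]
such that $\|f\|_\rho=\sup|f_{m,\alpha}|\rho^m$ is finite for some $\rho<1$. It carries the Frobenius lift $\sigma(t)=t^q$, $\sigma(u_j)=u_j^q$, and
\[ \Lambda_e/p\Lambda_e=k\pow{t,u}[1/t],\qquad \Lambda_0[1/p]=\cE^\dagger. \]
Every $f\in\Lambda_e$ satisfies $\limsup_{\rho\to1}\|f\|_\rho\leq1$. Newton's method therefore applies to $\Lambda_e$ modulo $p$, and overconvergent power series can be evaluated on its elements. Hence a $k$-algebra map $a:A\to\Lambda_e/p\Lambda_e$ lifts to $\tilde a:A^\dagger\to\Lambda_e$, and we may prescribe the lift $\tilde a(z)$ of $a(z)$. The pullback $a^*M$ is $M\otimes_{\tilde a}\Lambda_e[1/p]$, with the induced connection and with the Frobenius given by the Taylor series
\begin{equation}\label{taylor}
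\varphi(n\otimes1)=\sum_\alpha\varphi(\nabla_z^\alpha n)\otimes\frac{\delta^\alpha}{\alpha!},\qquad \delta=\sigma(\tilde a(z))-\tilde a(\sigma(z))\in p\Lambda_e^d.
\end{equation}
The series converges because the connection is overconvergent. As usual, the cocycle identity for Taylor series shows that this construction is independent of choices and compatible with composition. For $e=0$ it produces a $\pn$-module over $\cE^\dagger$ from any point of $U(F)$. At a boundary point of a curve this is the local module of \cite{Tsu98,Cre98}.

\section{Compatible systems and weights}\label{systems}

\begin{definition}
Let $U$ be a smooth $k$-variety. A \emph{system of weight $i$} on $U$ consists of a lisse $\Q_\ell$-sheaf $\cF_\ell$ for each $\ell\neq p$ and an overconvergent $F$-isocrystal $\cF_p$, subject to the following condition. At every closed point of $U$, the characteristic polynomial of Frobenius on $\cF_\ell$ has rational coefficients, is the same for all $\ell$, and has Weil numbers of weight $i$ as its roots.
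\end{definition}

Systems of weight $i$ are preserved by pullback and by finite extension of $k$, and their duals are systems of weight $-i$. For $x\in U(F)$ we write $\cF_{\ell,x}$ for the Weil--Deligne representation attached to $x^*\cF_\ell$, or to $x^*\cF_p\otimes\cR$ if $\ell=p$.

\begin{lemma}\label{spread}
Let $X/F$ be smooth and proper. Then there are a smooth $k$-variety $U$, a point $x\in U(F)$ and a system of weight $i$ on $U$ with $\cF_{\ell,x}\cong H^i_\ell(X)$ for all $\ell$.
\end{lemma}

\begin{proof}
Descend $X$ to a smooth and proper morphism $f:\mathcal{X}\to U=\Spec A$, where $A\subset F$ is a finitely generated $k$-algebra. Since $k$ is perfect, we may localise $A$ so that $U$ is smooth and has \'etale co-ordinates. Let $x$ be the inclusion of $A$ in $F$, and put $\cF_\ell=R^if_*\Q_\ell$ for $\ell\neq p$.

The $i$th relative crystalline cohomology of $f$ is a convergent $F$-isocrystal on $U$ \cite[\S3]{Ogu84}. For any smooth and proper morphism to a smooth variety, this isocrystal comes from an overconvergent one, by a theorem of Ambrosi \cite[Theorem 6.5.1]{Amb23} which builds on work of Shiho. Let $\cF_p$ be the overconvergent $F$-isocrystal so obtained. By base change, the fibre of $\cF_\ell$ at a closed point is the \'etale or crystalline cohomology of the corresponding fibre of $f$. Thus $\{\cF_\ell\}$ is a system of weight $i$, by the Weil conjectures for smooth and proper varieties (\cite[3.3.9]{Del80}, and \cite{KM74,CLS98} for $\ell=p$).

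For $\ell\neq p$ the isomorphism $\cF_{\ell,x}\cong H^i_\ell(X)$ is proper base change. For $\ell=p$, both $x^*\cF_p$ and $H^i_\rig(X/\cE^\dagger)$ become isomorphic over $\cE$, as $\pn$-modules, to $H^i_{\mathrm{cris}}(X/\cO_{\cE})[1/p]$. For the first this is crystalline base change \cite[7.8]{BO78}, and for the second it is the base change theorem of \cite{LP16}. Extension of $\pn$-modules from $\cE^\dagger$ to $\cE$ is fully faithful \cite[Theorem 5.1]{Ked04}, so they are already isomorphic over $\cE^\dagger$.
\end{proof}

Now let $C$ be a smooth, projective, geometrically connected curve over $k$, let $S$ be a non-empty finite set of closed points, and let $\{\cF_\ell\}$ be a system of weight $i$ on $V=C\setminus S$. For $s\in S$, let $\cF_{\ell,s}$ be the Weil--Deligne representation over the completion of $k(C)$ at $s$. Write $H^n(\cF_\ell)$ and $H^n_c(\cF_\ell)$ for the \'etale cohomology of $V_{\bar k}$, or the rigid cohomology of $V/K$ if $\ell=p$. For a space $H$ with a Frobenius operator $\Phi$, put $\chi(H)=\det(1-T\Phi\mid H)$. Besides Poincar\'e duality, we need the following facts. Each concerns one prime at a time.

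\begin{enumerate}
\item[(C1)] The Euler product $L(V,\cF_\ell,T)$ over the closed points of $V$ is equal to $\chi(H^1_c(\cF_\ell))/\chi(H^2_c(\cF_\ell))$. This is the trace formula of Grothendieck, and of \cite[Th\'eor\`eme 6.3]{ELS93} for $\ell=p$.

\item[(C2)] There is a Frobenius equivariant exact sequence
\[ 0\to H^0(\cF_\ell)\to\Theta_\ell\to H^1_c(\cF_\ell)\to H^1(\cF_\ell), \]
in which $\Theta_\ell$ is the sum of the inertia invariants at the points of $S(\bar k)$ if $\ell\neq p$, and the sum of the spaces of horizontal sections over the Robba rings at the points of $S$ if $\ell=p$. In either case
\begin{equation}\label{theta}
\chi(\Theta_\ell)=\prod_{s\in S}\det(1-T^{\deg s}\Phi_s\mid\cF_{\ell,s}^0),
\end{equation}
with $\Phi_s$ a Frobenius element at $s$. For $\ell\neq p$ the sequence comes from $j_!\cF_\ell\subset j_*\cF_\ell$, where $j:V\to C$ is the inclusion. For $\ell=p$ it is the beginning of Crew's six term sequence \cite[\S9]{Cre98}.

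\item[(C3)] Each $\cF_{\ell,s}$ is quasi-pure of weight $i$, by \cite[Th\'eor\`eme 1.8.4]{Del80} and \cite[Theorem 10.8]{Cre98}.

\item[(C4)] Under every complex embedding, the eigenvalues of Frobenius have absolute value at most $q^{(i+1)/2}$ on $H^1_c(\cF_\ell)$, and at least $q^{(i+1)/2}$ on $H^1(\cF_\ell)$. See \cite[\S3.3]{Del80} and \cite[Theorem 5.3.2]{Ked06}. The realizability hypothesis of the latter holds because the local polynomials are rational.
\end{enumerate}

We will twice use the following elementary remark. Suppose that $R\in\Q(T)$ is a product of factors $(1-\alpha T)^{\pm1}$, where the $\alpha$ are Weil numbers of various weights. Then the product of the factors of a given weight depends only on $R$, and it lies in $\Q(T)$ because Galois conjugation preserves weights. We call this \emph{separating weights}.

\section{Independence over equicharacteristic local fields}\label{local}

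By Lemma \ref{spread}, Theorem \ref{main} is a special case of the following result.

\begin{theorem}\label{general}
Let $\{\cF_\ell\}$ be a system of weight $i$ on a smooth $k$-variety $U$, and let $x\in U(F)$. Then each $\cF_{\ell,x}$ is quasi-pure of weight $i$, and for all $m\in\Z$ and $w\in W_F$ the trace $\Tr(w\mid\Gr_m\cF_{\ell,x})$ is rational and independent of $\ell$.
\end{theorem}

Call a point $y\in U(F)$ \emph{global} if it factors as $\Spec F\to V\to U$, where $V=C\setminus S$ is as in \S\ref{systems} and the first map identifies $F$ with the completion of $k(C)$ at a rational point $c\in S$. The two steps described in the introduction are as follows; their proofs occupy \S\ref{constancy} and \S\ref{curves}.

\begin{proposition}\label{approx}
In the situation of Theorem \ref{general}, for any two primes $\ell,\ell'$ there is a global point $y\in U(F)$ with $\cF_{\ell,y}\cong\cF_{\ell,x}$ and $\cF_{\ell',y}\cong\cF_{\ell',x}$.
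\end{proposition}

\begin{proposition}\label{boundary}
Let $\{\cF_\ell\}$ be a system of weight $i$ on $V=C\setminus S$, and let $c\in S$ be a rational point. Then $\Tr(\Phi_c\mid\cF_{\ell,c}^0)$ is rational and independent of $\ell$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{general}]
Quasi-purity follows from Proposition \ref{approx} and (C3). Fix two primes $\ell,\ell'$, and put $D=\cF_{\ell,x}$ and $D'=\cF_{\ell',x}$.

First let $w\in W_F$ have $v(w)>0$. Let $J\subset I_F$ be the open subgroup acting trivially on both $D$ and $D'$; it is normalised by $w$. The closure $\overline{\langle w\rangle}$ injects into $G_F/I_F$ with open image. Hence $J\cdot\overline{\langle w\rangle}$ is the Galois group of a finite separable extension $L/F$, whose inertia group is $J$ and for which $w$ is a Frobenius element. In particular $(D|_{W_L})^0=\ker N$, and likewise for $D'$. Extend the constants of $U$ to the residue field of $L$, and apply Propositions \ref{approx} and \ref{boundary} to the $L$-valued point given by $x$. This gives
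\[ \Tr(w\mid\ker N_D)=\Tr(w\mid\ker N_{D'})\in\Q. \]

The same holds for all positive powers of $w$. So the characteristic polynomials of $w$ on $\ker N_D$ and $\ker N_{D'}$ are equal and rational. By quasi-purity, $P_jD$ and $P_jD'$ account for exactly the eigenvalues of weight $i-j$. Separating weights and using \eqref{prim}, we find that $w$ has the same rational characteristic polynomial on $\Gr_mD$ as on $\Gr_mD'$.

Finally let $w$ be arbitrary, and let $\Phi$ be a Frobenius element. By the case just treated and the Cayley--Hamilton theorem, there is one polynomial $R\in\Q[T]$ such that $\Phi R(\Phi)=1$ on both $\Gr_mD$ and $\Gr_mD'$. On both spaces $w$ therefore acts as $w\Phi^rR(\Phi)^r$. For large $r$ this is a rational linear combination of elements of positive degree, and the theorem follows.
\end{proof}

\section{Local constancy and the proof of Proposition \ref{approx}}\label{constancy}

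We may replace $U$ by any smooth locally closed subvariety through which $x$ factors. Passing to a dense open subset of the closure of the image of $x$, we may assume that $U=\Spec A$ is integral, that $x$ is dominant, and that there are \'etale co-ordinates $z:U\to\A^d_k$. We may also assume that the module $M$ corresponding to $\cF_p$ is free. Indeed, $A^\dagger$ is a domain, so $M$ becomes free after inverting some $f\in A^\dagger\setminus pA^\dagger$, and we shrink $U$ by removing the zeros of $f$ modulo $p$.

Since $z$ is \'etale, $x$ extends uniquely to a map $A\to F\pow{u_1,\ldots,u_d}$ sending $z$ to $z(x)+u$. By the inverse function theorem, its image consists of convergent power series. For all large $n$, substituting $t^nu$ for $u$ therefore gives a map
\[ a_n:A\to B:=k\pow{t,u}[1/t],\qquad z\mapsto z(x)+t^nu. \]
For $h\in t^{n+1}k\pow{t}^d$, setting $u=h/t^n$ in $a_n$ gives a point $x_h\in U(F)$. It does not depend on $n$, and we have $x_0=x$ and $z(x_h)=z(x)+h$.

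\begin{proposition}\label{lc}
For every prime $\ell$, we have $\cF_{\ell,x_h}\cong\cF_{\ell,x}$ for all $h$ sufficiently close to $0$.
\end{proposition}

\begin{proof}[Proof for $\ell\neq p$]
Choose a lisse $\Z_\ell$-lattice in $\cF_\ell$ and a finite \'etale cover $U'\to U$ trivialising it modulo $\ell$. The point $x$ lifts to $U'(L)$ for some finite separable extension $L/F$. By the inverse function theorem on $U'$, for large $n$ the map $\Spec(B\otimes_FL)\to U$ induced by $a_n$ lifts to $U'$. For such $n$, the group $\pi=\pi_1(\Spec(B\otimes_FF^\sep))$ acts on $a_n^*\cF_\ell$ through a pro-$\ell$ group.

For any finite separable $L/F$, the ring $B\otimes_FL=\cO_L\pow{u}[1/t]$ is factorial. Its group of units is $L^\times\times(1+(u)\cO_L\pow{u})$, and the second factor is $\ell$-divisible by Hensel's lemma. Kummer theory gives $H^1(B\otimes_FL,\mu_\ell)=L^\times/L^{\times\ell}$, and these groups vanish in the limit over $L$. Thus $\pi$ has no quotient of order $\ell$, and so it acts trivially on $a_n^*\cF_\ell$. By the exact sequence
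\[ \pi\to\pi_1(\Spec B)\to G_F\to1, \]
the sheaf $a_n^*\cF_\ell$ is pulled back from $\Spec F$. Its fibres at the $F$-points $u=0$ and $u=h/t^n$ are therefore isomorphic.
\end{proof}

\begin{proof}[Proof for $\ell=p$]
Fix $n$ for which $a_n$ is defined, and let $\cN=a_n^*M$. This is a free module over $\Lambda_d[1/p]$, with a Frobenius $\varphi$ and commuting operators $\nabla_t,\nabla_1,\ldots,\nabla_d$ lying over $\partial/\partial t$ and the $\partial/\partial u_j$. Choose a basis $\mathbf{e}$, and write
\[ \nabla_j\mathbf{e}=\mathbf{e}G_j,\qquad\varphi(\mathbf{e})=\mathbf{e}\Psi,\qquad\Psi_0=\Psi|_{u=0}. \]
There are $\rho<1$ and $\kappa\geq1$ such that all coefficients of $G_j$ and $\Psi^{\pm1}$, as power series in $u$, are analytic and bounded by $\kappa$ on the annulus $\rho\leq|t|<1$. We will show that $\cN$ is constant in the $u$-direction on a region $|u_j|\leq|t|^b$.

By integrability there is a unique formal matrix $Y=\sum_\alpha Y_\alpha(t)u^\alpha$, with $Y_0=1$, such that $\mathbf{e}Y$ is killed by every $\nabla_j$. Any other formal solution is $\mathbf{e}Y$ times a matrix independent of $u$. Now $\nabla_t(\mathbf{e}Y)$ is such a solution, and so is $\varphi(\mathbf{e}Y)$, since $\nabla_j\varphi=qu_j^{q-1}\varphi\nabla_j$. Evaluating at $u=0$, we obtain
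\begin{equation}\label{constant}
\nabla_t(\mathbf{e}Y)=\mathbf{e}YH_0,\qquad\varphi(\mathbf{e}Y)=\mathbf{e}Y\Psi_0,
\end{equation}
where $H_0$ and $\Psi_0$ are the matrices of the connection and the Frobenius on $\cN|_{u=0}=x^*M$. The second equation says that
\begin{equation}\label{dwork}
Y=\Psi\,\sigma(Y)\,\Psi_0^{-1}.
\end{equation}

Differentiating $\partial Y/\partial u_j=-G_jY$ repeatedly shows that $|\alpha!\,Y_\alpha|\leq\kappa^{|\alpha|}$. Hence $|Y_\alpha|\leq(p\kappa)^{|\alpha|}$ on $\rho\leq|t|<1$. Choose an integer $b\geq1$ with $p\kappa\rho^{b/q}<1$, and for $r\geq0$ consider the affinoid
\[ \Omega_r=\left\{\rho^{1/q^r}\leq|t|\leq\rho^{1/q^{r+1}},\quad|u_j|\leq|t|^b\text{ for all }j\right\}. \]
By our estimate, $Y$ converges on $\Omega_0$. The matrices $\Psi^{\pm1}$ and $\Psi_0^{\pm1}$ converge on every $\Omega_r$, and $(t,u)\mapsto(t^q,u^q)$ maps $\Omega_{r+1}$ into $\Omega_r$. So \eqref{dwork} shows by induction that $Y$ converges on every $\Omega_r$. The same argument applies to $Y^{-1}$, which satisfies $\partial Y^{-1}/\partial u_j=Y^{-1}G_j$ and $Y^{-1}=\Psi_0\sigma(Y^{-1})\Psi^{-1}$.

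Now let $h\in t^{n+b}k\pow{t}^d$. Lift $h/t^n$ to $g\in t^bW\pow{t}^d$, and let $s:\Lambda_d\to\Lambda_0$ be the substitution $u=g(t)$, so that $x_h^*M=s^*\cN$. Since $|g_j(t)|\leq|t|^b$, the matrices $Y(t,g(t))^{\pm1}$ converge on $\rho\leq|t|<1$. Thus $s^*(\mathbf{e}Y)$ is a basis of $x_h^*M\otimes\cR$. By the chain rule and \eqref{taylor}, applied to $s$, the connection and Frobenius of $s^*\cN$ are given by
\[ \nabla(s^*\nu)=s^*(\nabla_t\nu)+\sum_jg_j'\,s^*(\nabla_j\nu),\qquad
\varphi(s^*\nu)=\sum_\alpha\frac{\delta^\alpha}{\alpha!}\,s^*\varphi(\nabla_1^{\alpha_1}\cdots\nabla_d^{\alpha_d}\nu) \]
for $\nu\in\cN$, where $\delta_j=g_j(t^q)-g_j(t)^q\in pt^{qb}W\pow{t}$.

These formulas remain valid for $\nu=\mathbf{e}Y$. For the second, this follows from the Leibniz rule and the Taylor expansion
\[ Y(t^q,g(t^q))=\sum_\alpha\frac{\delta^\alpha}{\alpha!}(\partial_u^\alpha Y)(t^q,g(t)^q), \]
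which converges because $|g_j(t)^q|$ and $|\delta_j|$ are at most $|t^q|^b$. As $\mathbf{e}Y$ is killed by the $\nabla_j$, only the first term of each formula survives. By \eqref{constant}, the connection and Frobenius have matrices $H_0$ and $\Psi_0$ in the basis $s^*(\mathbf{e}Y)$. Hence $x_h^*M\otimes\cR\cong x^*M\otimes\cR$ as $\pn$-modules.
\end{proof}

\begin{proof}[Proof of Proposition \ref{approx}]
Choose $h$ to cancel the tails of the Laurent series $z_j(x)$, starting far enough out that Proposition \ref{lc} applies to both $\ell$ and $\ell'$. Then $y=x_h$ has $z(y)\in k[t,t^{-1}]^d$. Since $z$ is \'etale, the subfield $E\subset F$ generated by $k(t)$ and $y(A)$ is finite over $k(t)$. It is dense in $F$. So $E$ is the function field of a smooth, projective, geometrically connected curve $C$, and $F$ is its completion at a rational point $c$. The map $\Spec E\to U$ extends to a non-empty open subset of $C\setminus\{c\}$, and so $y$ is global.
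\end{proof}

\begin{remark}
The neighbourhood in Proposition \ref{lc} depends on $\ell$. We therefore do not recover the auxiliary result of \cite{CL20} that a single globally defined variety has the same cohomology as $X$ for all $\ell$ at once. It is not needed, since primes can be compared two at a time.
\end{remark}

\section{Weights on curves and the proof of Proposition \ref{boundary}}\label{curves}

We return to a system of weight $i$ on $V=C\setminus S$, and begin by treating all rational boundary points together.

\begin{lemma}\label{sum}
The number $\sum_{s\in S(k)}\Tr(\Phi_s\mid\cF_{\ell,s}^0)$ is rational and independent of $\ell$.
\end{lemma}

\begin{proof}
Let $Q_\ell$ be the image of $H^1_c(\cF_\ell)$ in $H^1(\cF_\ell)$. By (C1) and (C2),
\[ L(V,\cF_\ell,T)=\frac{\chi(\Theta_\ell)}{\chi(H^0(\cF_\ell))}\cdot\chi(Q_\ell)\cdot\frac{1}{\chi(H^2_c(\cF_\ell))}. \]
The left hand side lies in $\Q\pow{T}$ and is independent of $\ell$. Being a rational function, it lies in $\Q(T)$.

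All eigenvalues occurring on the right are Weil numbers. Those in the first factor have weights at most $i$, by (C3) and \eqref{theta}. Those in the second have weight $i+1$, by (C4). Those in the third have weight $i+2$, because $H^2_c(\cF_\ell)$ is dual to $H^0(\cF_\ell^\vee)(1)$ and $H^0(\cF_\ell^\vee)$ embeds in a fibre of $\cF_\ell^\vee$. Separating weights, we see that each of the three factors lies in $\Q(T)$ and is independent of $\ell$.

Applied to the dual system, this shows that $\chi(H^2_c(\cF_\ell^\vee))$ is rational and independent of $\ell$. By Poincar\'e duality so is $\chi(H^0(\cF_\ell))$, and hence so is $\chi(\Theta_\ell)$. By \eqref{theta}, the number in question is minus the coefficient of $T$ in $\chi(\Theta_\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{boundary}]
Choose $g\in k(C)$, regular along $S$, with $g(c)=0$ and $g(s)=1$ for all other $s\in S$. The equation
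\[ Y^q-Y=g \]
defines a finite \'etale cover of a neighbourhood of $S$. Take a connected component of this cover, and let $C'\to C$ be its smooth projective model, with $S'$ the inverse image of $S$.

The polynomial $Y^q-Y$ splits over $k$ and vanishes identically on $k$. Therefore every point of $C'$ above $c$ is rational, while no point above $S\setminus\{c\}$ is. In particular $C'$ is geometrically connected, and $S'(k)$ consists of some number $r\geq1$ of points, all lying above $c$. At each of them the completed local ring is that of $C$ at $c$, so the Weil--Deligne representation of the pulled back system is $\cF_{\ell,c}$. Lemma \ref{sum}, applied on $C'\setminus S'$, now says that $r\Tr(\Phi_c\mid\cF_{\ell,c}^0)$ is rational and independent of $\ell$.
\end{proof}

This completes the proof of Theorem \ref{general}, and with it that of Theorem \ref{main}.

\end{document}
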